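# Long runs of a conditioned random walk: uniform bounds, exact rates and exact simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the density $p$ of the first $k$ summands of a random walk of length $n$ conditioned on its end value. For real summands whose tilted law has $q\ge3$ moments, we construct an explicit recursive density $g$ such that $p\le(1+C(n-k)^{-(q-2)/2})\,g$ at every point. A finite variance suffices for $p\le(1+o(1))g$ as $n-k\to\infty$. Under the Cramér condition, and in any dimension, this gives every polynomial rate in total variation and in $\chi^2$-distance. We also find the exact error of the adaptive tilting approximation of Broniatowski and Caron. It vanishes if and only if $n-k\to\infty$, and if moreover $k/n\to1$ it is equivalent in total variation to $1/(\sqrt{2\pi e}\,(n-k))$. The uniform bound extends to conditioning on large sets, and it yields an exact simulation of the whole conditioned path with $n+o(n)$ draws on average.

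## 1. Context and scope.

Let $X_1,\dots,X_n$ be i.i.d., let $u$ take values in $\mathbb R^d$, and set $U_{1,n}:=u(X_1)+\dots+u(X_n)$. We study the density $p$ of $X_1^k:=(X_1,\dots,X_k)$ given $U_{1,n}=na$. Throughout,
$$N:=n-k .$$
A useful approximation of $p$ is a probability density that can be evaluated and simulated one coordinate at a time, without computing convolution powers.

When $k=o(n)$, the Gibbs conditional principle provides such an approximation, namely a product of tilted densities; see Diaconis and Freedman [15] and Dembo and Zeitouni [12]. It fails once $k$ is proportional to $n$. Broniatowski and Caron [10] reached the range $k/n\to1$ by updating the tilt at each step and multiplying it by a Gaussian factor. Under the Cramér condition their density $\tilde g$ satisfies ([10], Theorems 2 and 8)
$$p=\tilde g\,\bigl(1+o_P(\varepsilon_n\log^2n)\bigr)\quad\text{provided that}\quad\varepsilon_n\sqrt N\to\infty,\quad\varepsilon_n\log^2n\to0 .$$
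This requires $N\gg\log^4n$, and the accuracy is at best $N^{-1/2}\log^2n$, on typical paths. The authors point out that their method gives neither a rate in total variation nor a bound in $\chi^2$-distance. Caron [11] treated random vectors under the same two conditions. Rabenoro [19] considered summands with different laws, a case not addressed here.

Our main result, Theorem 3, is an inequality on the entire space. We construct a recursive density $g$ such that
$$p\le\bigl(1+CN^{-(q-2)/2}\bigr)\,g$$
for all $n$ and all $N$ above a constant. Here $q>\max(2,d)$ is the number of moments of the tilted law, so that it is arbitrary in the setting of [10] and [11]. The inequality controls both the total variation and the $\chi^2$-distance. The normalizing constants of $g$ are explicit in terms of moments, and the exponent is optimal for schemes of this kind (Proposition 6). When $d=1$, a finite variance is enough for a factor $1+o(1)$. When $d\ge2$ we need $d+1$ moments.

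Our second result, Theorem 7, concerns $\tilde g$ itself. Its error has exact order $1/N$ in the whole range $N\to\infty$, and we identify the limit law of its relative error. Its $\chi^2$-distance can be infinite, so a different density is indeed needed for Theorem 3.

Simulation is the main motivation for these questions [9, 16]. Adaptive tilting is known to estimate large deviation probabilities with bounded relative error [6]. Exact samplers for conditioned sums have been obtained by divide-and-conquer [2, 13], and in linear time for various lattice walks [14, 20]. Theorem 12 gives an exact sampler for summands with a bounded density. It uses asymptotically as many draws as the unconditioned walk.

Our construction is a Doob transform by an explicit supersolution of the convolution equation. The combination of approximate Doob transforms with Lyapunov inequalities is familiar from the work of Blanchet and Glynn [5]. The new ingredient is a supersolution which is valid everywhere and has an asymptotically negligible excess. It is the sum of an Edgeworth expansion and of a small term with polynomial tails.

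Section 2 contains the construction and the uniform bound. Section 3 analyses the scheme of [10]. Section 4 deals with large sets, and Section 5 with simulation. The technical lemmas are proved in the Appendix.

## 2. Random walks conditioned on their sum.

### 2.1. Notation and hypotheses.

The $X_i$ have law $P_X$ on an arbitrary measurable space. Set $\Phi(t):=\int e^{t\cdot u}\,dP_X$. We assume that for some $t$ the tilted law
$$\Pi^a:=e^{t\cdot u}P_X/\Phi(t)$$
exists and gives $u$ mean $a$ and an invertible covariance matrix $\Sigma$. The value $t=0$ is allowed, and then no exponential moment is involved. Put
$$\xi_i:=\Sigma^{-1/2}(u(X_i)-a),\qquad S_i:=\xi_1+\dots+\xi_i .$$
Let $\nu$ be the law of $\xi:=\xi_1$ under $\Pi^a$, with characteristic function $\hat\nu$. The symbol $E$ without index refers to i.i.d. sampling from $\Pi^a$. For integers $q\ge d+1$ and $b\ge1$, our hypothesis is
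$$E|\xi|^q\le B,\qquad\int|\hat\nu|^b\le B.\tag{H$_q$}$$
The rate of accuracy will be $\theta_N$, where
$$\theta_r:=r^{-(q-2)/2}\ \text{ if }q\ge3,\qquad\theta_r:=E\,\xi^2\min(1,|\xi|/\sqrt r)\ \text{ if }q=2 .$$
In both cases $\theta_r$ decreases to $0$. When $q=2$ we have $\theta_r\ge c/\sqrt r$.

The positive constants $c,C,A,L,N_0$ depend only on $(d,q,b,B)$ when $q\ge3$. They may depend on $\nu$ when $q=2$. We do not optimize them.

For $r\ge b$ the sum $S_r$ has a bounded continuous density $f_r$. Tilting does not change conditional laws given the sum. Hence, when $f_n(v)>0$, the law of $X_1^k$ given $S_n=v$ has density
$$p_v(x_1^k)=f_N(v-S_k)/f_n(v)\tag{1}$$
with respect to $(\Pi^a)^{\otimes k}$. All densities of runs refer to this measure. The event $U_{1,n}=na$ corresponds to $v=0$.

Let $\mathfrak n_\tau$ be the centered normal density with covariance $\tau I$. With $\langle z\rangle:=(1+|z|^2)^{1/2}$ and $\rho:=d+\frac12$, define
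$$w(z):=\langle z\rangle^{-\rho},\qquad w_r(s):=r^{-d/2}w(s/\sqrt r)=r^{1/4}(r+|s|^2)^{-\rho/2}.$$

### 2.2. A recursive scheme with explicit weights.

We need an approximation $F_r$ of $f_r$, and majorants of $F_r(s-y)$ and $w_r(s-y)$ whose integrals in $y$ are explicit.

Suppose first that $q\ge3$. Write the Taylor polynomial of degree $q-1$ of $\log\hat\nu$ as
$$\kappa(\omega)=-|\omega|^2/2+\sum_{l=3}^{q-1}\kappa_l(\omega),$$
with $\kappa_l$ homogeneous of degree $l$. Define polynomials $e_j$ by
$$\exp\Bigl(\tau\sum_{l=3}^{q-1}\epsilon^{l-2}\kappa_l(\omega)\Bigr)=\sum_{j\ge0}\epsilon^je_j(\tau,\omega).$$
The Edgeworth approximation $F_r$ is the product of $\mathfrak n_r$ and a polynomial, determined by
$$\hat F_r(\omega)=e^{-r|\omega|^2/2}\sum_{j=0}^{q-3}e_j(r,\omega).$$
Set
$$T_r(s,y):=\sum_{|\alpha|<q}\frac{(-y)^\alpha}{\alpha!}\partial^\alpha F_r(s)+A\,w_r(s)\frac{|y|^q}{r^{q/2}} .$$

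If $q=2$, and so $d=1$, we use the classical device of truncated variances. Let
$$\sigma_j^2:=E\xi^2\mathbf 1_{\xi^2\le j},\qquad\tau_r:=1+\sum_{j=1}^{r-1}\sigma_j^2,\qquad F_r:=\mathfrak n_{\tau_r}.$$
With $\chi(y):=\min(|y|^3,|y|^{3/2})$, set
$$T_r(s,y):=F_r(s)-yF_r'(s)+\tfrac12y^2\mathbf 1_{y^2\le r}F_r''(s)+A\,w_r(s)\chi(y/\sqrt r).$$

In both cases set
$$W_r(s,y):=w_r(s)-y\cdot\nabla w_r(s)+A\,w_r(s)\langle s/\sqrt r\rangle^{-1/2}\Bigl(\frac{|y|^2}{r}+\frac{|y|^q}{r^{q/2}}\Bigr).$$

The next two lemmas hold when $A$, and then $N_0$, are large enough. The first is a classical nonuniform local limit theorem ([4], Section 19, and [7]). We prove it in order to have uniform constants.

**Lemma 1.** *For $r\ge N_0$,*
$$|f_r-F_r|\le A\theta_rw_r,\qquad|F_r-\mathfrak n_r|\le C(\theta_r+r^{-1/2})w_r .$$
*In particular $f_r+|F_r|\le Cw_r$, and $f_r(s)\ge cr^{-d/2}$ for $|s|\le\sqrt r$.*

**Lemma 2.** *There are a constant $L\ge1$ and numbers $\delta_r\ge0$, with $\sum_{r\ge N}\delta_r\le C\theta_N$, such that for $r\ge N_0$ and all $s,y$,*
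$$F_r(s-y)\le T_r(s,y),\qquad ET_r(s,\xi)\le F_{r+1}(s)+\delta_rw_{r+1}(s),\tag{2}$$
$$w_r(s-y)\le W_r(s,y),\qquad EW_r(s,\xi)\le\Bigl(1-\frac1{8r}\Bigr)w_{r+1}(s)+\frac LrF_{r+1}(s).\tag{3}$$
*For $q\ge3$ one can take $\delta_r=Cr^{-q/2}$.*

By (2), the error made by $F_r$ at each step is charged to $w_r$. By (3), this charge flows back to $F_r$ instead of accumulating. Accordingly, define
$$\gamma_N:=1,\quad\eta_N:=2A\theta_N,\qquad\gamma_{r+1}:=\gamma_r+\frac Lr\eta_r,\quad\eta_{r+1}:=\Bigl(1-\frac1{8r}\Bigr)\eta_r+\delta_r\gamma_r,\tag{4}$$
and
$$h_r:=\gamma_rF_r+\eta_rw_r,\qquad Q_r:=\gamma_rT_r+\eta_rW_r,\qquad\bar Q_r(s):=EQ_r(s,\xi).$$
The approximating density is
$$g_v(x_1^k):=\prod_{i=1}^k\frac{Q_{n-i}(v-S_{i-1},\xi_i)}{\bar Q_{n-i}(v-S_{i-1})}.\tag{5}$$
For $q\ge3$, the weight $Q_r(s,\cdot)$ is a polynomial of degree less than $q$ plus a multiple of $|y|^q$. Hence $\bar Q_r$ is a finite combination of moments of $\nu$. No equation has to be solved along the path, and no numerical integration is needed.

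### 2.3. Approximation of the density of the runs.

**Theorem 3.** *Assume* (H$_q$) *with $q\ge d+1$. Let $N_0\le N<n$ and $|v|\le\sqrt n$. Then $g_v$ is a positive probability density, and*
$$p_v(x_1^k)\le(1+C\theta_N)\,g_v(x_1^k)\qquad\text{for all }x_1^k.\tag{6}$$
*Consequently the corresponding laws $P$ and $G$ satisfy*
$$d_{TV}(P,G)\le C\theta_N,\qquad E_G\Bigl(\frac{p_v}{g_v}-1\Bigr)^2\le C\theta_N,\qquad E_P\Bigl|\frac{g_v}{p_v}-1\Bigr|\le2C\theta_N .$$

*Proof.* Lemma 1 gives
$$h_N\ge f_N+A\theta_Nw_N>0.\tag{7}$$
Lemma 2 and (4) give, for $r\ge N$,
$$h_r(s-y)\le Q_r(s,y),\qquad\bar Q_r(s)\le h_{r+1}(s).\tag{8}$$
By induction all $h_r$ and $Q_r$ are positive, so (5) is a product of probability kernels.

Next, (4) yields
$$\gamma_{r+1}+8L\eta_{r+1}=\gamma_r+8L\eta_r+8L\delta_r\gamma_r\le(1+8L\delta_r)(\gamma_r+8L\eta_r).$$
Hence $\gamma_r+8L\eta_r\le1+C\theta_N$ for all $r\ge N$. Since $\gamma_r\ge1$ and $\eta_r\ge0$, both $\gamma_r-1$ and $\eta_r$ are at most $C\theta_N$. With Lemma 1 this gives
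$$h_n\le f_n+C\theta_Nw_n.\tag{9}$$

By (8) and (7), for every $v\in\mathbb R^d$,
$$g_v\ \ge\ \prod_{i=1}^k\frac{Q_{n-i}(v-S_{i-1},\xi_i)}{h_{n-i+1}(v-S_{i-1})}\ \ge\ \prod_{i=1}^k\frac{h_{n-i}(v-S_i)}{h_{n-i+1}(v-S_{i-1})}\ \ge\ \frac{f_N(v-S_k)}{h_n(v)}.\tag{10}$$
Thus $p_v\le g_v\,h_n(v)/f_n(v)$. Since $w_n(v)\le Cf_n(v)$ for $|v|\le\sqrt n$, inequality (6) follows from (9).

The three consequences follow from
$$d_{TV}=E_G(p_v/g_v-1)_+,\qquad E_G(p_v/g_v-1)^2=E_P(p_v/g_v)-1,\qquad E_P|g_v/p_v-1|\le2d_{TV}.\qquad\square$$

The pointwise bound is one-sided, since $p_v$ may vanish while $g_v$ does not. It is the side required by rejection sampling and by importance sampling.

We record a by-product. Start the recursion (4) at a time $j\ge N_0$ from $(\gamma_j,\eta_j)=(0,1)$. Then (8) still holds and $\gamma_r+8L\eta_r$ stays bounded, so
$$E\,w_j(v-S_{n-j})\le Cw_n(v)\qquad(N_0\le j\le n).\tag{11}$$

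The next lemma shows that Theorem 3 applies with every $q$ in the setting of [10] and [11].

**Lemma 4.** *Suppose that $\Phi$ is finite on an open set $\Theta$ and that some power of the characteristic function of $u(X)$ is integrable. Then* (H$_q$) *holds for every $q$, with $b$ and $B$ uniform for $t$ in a compact subset of $\Theta$.*

**Remark 5.** If $u(X)$ has a log-concave density, then every $\nu$ is isotropic and log-concave. Its density and its $q$th moment are therefore bounded in terms of $d$ and $q$, and Plancherel's formula gives (H$_q$) with $b=2$. For $q\ge3$ the constants of Theorem 3 are then independent of $a$. For these laws the theorem thus covers the extreme deviations $a_n\to\infty$ considered in [8].

### 2.4. Can the exponent be improved?

Let $d=1$, $q\ge3$ and $v=0$. Denote by $\mathcal W(\xi_1^k)$ the first product in (10). This function is the same for all laws $\nu$ that satisfy (H$_q$) and share their moments of order less than $q$. For each such law it has integral at most $1$, and $p_0\le(1+C\theta_N)\mathcal W$. No weight based on the same information achieves a better order.

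**Proposition 6.** *Let $\nu$ be the standard normal law. There is a law $\nu'$, with a smooth positive density and the same moments of order less than $q$, which has the following property. Let $p,p'$ be the functions* (1) *for $\nu,\nu'$ and $v=0$. If $k\ge n/2$, if $N$ is large, and if*
$$\int\mathcal W\,d\nu^{\otimes k}\le1,\qquad\max(p,p')\le(1+\epsilon)\mathcal W,$$
*then $\epsilon\ge cN^{-(q-2)/2}$.*

*Proof.* Let $\nu'$ have density $\mathfrak n_1+(-1)^q\beta^{(q)}$, where $\beta\ge0$ is a small, nonzero, smooth function with compact support. Its cumulants of orders $3,\dots,q-1$ vanish, and that of order $q$ is $q!\int\beta$. Apply Lemma 1 to $\nu'$ with $q+1$ moments. Uniformly for bounded $z:=-S_k/\sqrt N$, we obtain
$$p'/p=1+\bigl(\theta_NH_q(z)-\theta_nH_q(0)\bigr)\textstyle\int\beta+o(\theta_N),$$
where $H_q$ is the Hermite polynomial and $\theta_r=r^{-(q-2)/2}$.

Under $p\,\nu^{\otimes k}$ the variable $z$ is centered normal with variance $k/n\ge1/2$. It therefore falls, with probability bounded below, in a fixed interval where $H_q\ge|H_q(0)|+1$. Hence
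$$1+\epsilon\ge\int\max(p,p')\,d\nu^{\otimes k}\ge1+c\theta_N.\qquad\square$$

## 3. The exact error of adaptive tilting.

### 3.1. The limit law of the relative error.

This section uses the hypotheses of [10], without those on $\varepsilon_n$. We take $d=1$, and $u(X)$ has a density and satisfies the assumptions of Lemma 4 on an open interval $\Theta$. The sequence $a=a_n$ converges to a point $a_\infty$ of $(\log\Phi)'(\Theta)$. We write $p:=p_0$, with law $P$. Constants may depend on $P_X$, $u$ and $a_\infty$.

Let $t(m)$, $\sigma^2(m)$ and $\mu_3(m)$ be the tilting parameter, the variance and the third cumulant associated with $\Pi^m$. Put
$$m_i:=(na-U_{1,i})/(n-i).$$
Under the law $\tilde G$ of Broniatowski and Caron, with density $\tilde g$, the variable $X_1$ has law $\Pi^a$. For $i\ge1$ and $r=n-i-1$, the law of $X_{i+1}$ given the past is proportional to
$$\exp\Bigl(\frac{\mu_3(m_i)\,u(x)}{2\sigma^4(m_i)\,r}-\frac{(u(x)-a)^2}{2\sigma^2(m_i)\,r}\Bigr)\Pi^{m_i}(dx).\tag{12}$$
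Any kernel may be used when $\Pi^{m_i}$ is undefined. This is the definition in Section 3 of [10]. In Section 2 there, the power $\sigma^4$ is printed as $\sigma^2$, although the Edgeworth computation gives $\sigma^4$.

Let $Z$ be standard normal. Let $\xi$ be independent of $Z$, with the law $\nu$ associated with $a_\infty$. For $0\le\lambda\le1$ define
$$\mathcal L_\lambda:=\frac\lambda2(1-Z^2)+\frac{1-\lambda}2\bigl(1-\xi^2+\xi\,E\xi^3\bigr).$$

**Theorem 7.** *Suppose that $N\to\infty$ and $k/n\to\lambda$. Under $P$, and also under $\tilde G$, the variable $N(p/\tilde g-1)$ converges in law to $\mathcal L_\lambda$. Moreover*
$$N\,d_{TV}(P,\tilde G)\to\tfrac12E|\mathcal L_\lambda|>0 .$$
*For $\lambda=1$ this limit is $1/\sqrt{2\pi e}$, whatever the law of the summands.*

The proof rests on an expansion of the log-likelihood ratio. Set
$$\Gamma_m(y):=\frac12-\frac{y^2}{2\sigma^2(m)}+\frac{\mu_3(m)y}{2\sigma^4(m)},\qquad Z_n:=\frac{S_k}{\sqrt{kN/n}},$$
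$$\Lambda_n:=\frac k{2nN}(1-Z_n^2)+\frac1n\Gamma_a(u(X_1)-a).$$

**Lemma 8.** *For large $N$, the variables $Z_n^2$ and $\Gamma_a(u(X_1)-a)$ are bounded in $L^2(P)$. There is an event $\Omega$ such that*
$$P(\Omega^c)\le CN^{-3},\qquad E_P\bigl[\mathbf 1_\Omega\,|\log(p/\tilde g)-\Lambda_n|\bigr]\le CN^{-3/2}.$$

*Proof of Theorem 7.* Suppose that $\lambda>0$. Under $P$ the pair $(X_1,S_k)$ has law
$$\Pi^a(dx_1)\,\frac{f_{k-1}(s-\xi_1)f_N(-s)}{f_n(0)}\,ds .$$
Substitute $s=z\sqrt{kN/n}$. By Lemmas 1 and 4 and Scheffé's lemma, $(X_1,Z_n)$ converges in total variation to the product of $\Pi^{a_\infty}$ and the standard normal law.

If $\lambda=0$, the law of $X_1$ still converges to $\Pi^{a_\infty}$, and the first term of $N\Lambda_n$ tends to $0$ in $L^2$. In both cases $N\Lambda_n$ converges in law to $\mathcal L_\lambda$ and is bounded in $L^2$. Lemma 8 now gives the first assertion under $P$.

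We have $d_{TV}=E_P\Psi(\log(p/\tilde g))$, where $\Psi(x):=(1-e^{-x})_+$. This function is bounded by $1$, is $1$-Lipschitz, and satisfies $|\Psi(x)-x_+|\le x^2$. Hence
$$N\,d_{TV}=E_P(N\Lambda_n)_++O(N^{-1/2})\to E(\mathcal L_\lambda)_+ .$$
The variable $\mathcal L_\lambda$ is centered. It is not identically zero, because $Z$ and $\xi$ are independent and have no atoms. Since $d_{TV}\to0$, the convergence in law also holds under $\tilde G$. Finally
$$E(\mathcal L_1)_+=\tfrac12\int_{-1}^1(1-z^2)\mathfrak n_1(z)\,dz=\mathfrak n_1(1).\qquad\square$$

### 3.2. How long can the run be?

**Corollary 9.** *The distance $d_{TV}(P,\tilde G)$ tends to $0$ if and only if $n-k\to\infty$.*

*Proof.* Sufficiency follows from Theorem 7 along subsequences.

Conversely, suppose that along a subsequence $N$ is bounded and the distance $d_n$ tends to $0$. Choose $N'\to\infty$ with $N'=o(n)$ and $N'd_n\to0$. The marginals on the first $n-N'$ coordinates are at distance at most $d_n$. By Theorem 7 their distance is equivalent to $1/(\sqrt{2\pi e}\,N')$, a contradiction. $\square$

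**Remark 10.** (i) Theorem 7 includes Gaussian summands. Thus $\tilde g$, as defined, is not exact in that case, in contrast with Remark 3 of [10]. The two terms of $\mathcal L_\lambda$ come from the centering at $a$ in (12) and from the first step. If (12) is centered at $m_i$ and is also used for $i=0$, both terms disappear from the proof of Lemma 8, and the distance is $O(N^{-3/2})$.

(ii) Take $u(x)=x$, the density $e^{-|x|}/2$ and $a=0$. Given $X_1$, the exact conditional Lebesgue density of $X_2$ is at least $c(X_1)e^{-2|x|}$, whereas (12) has Gaussian tails. Hence $E_{\tilde G}(p/\tilde g)^2=\infty$ for $k=2$. By Jensen's inequality the same holds for all $2\le k<n$.

## 4. Conditioning on large sets.

We return to the setting of Section 2. For a Borel set $\mathcal D\subset\mathbb R^d$ define
$$\psi(dv):=e^{-t\cdot\Sigma^{1/2}v}\,\mathbf 1_{\mathcal D}(a+\Sigma^{1/2}v/n)\,dv .$$
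Undoing the tilt gives
$$P_n:=\mathrm{Prob}(U_{1,n}\in n\mathcal D)=\Phi(t)^ne^{-nt\cdot a}\int f_n\,d\psi.\tag{13}$$
Assume that $P_n>0$. The density of $X_1^k$ given this event, and its approximation, are
$$p_{\mathcal D}=\frac{\int f_N(v-S_k)\,\psi(dv)}{\int f_n\,d\psi},\qquad g_{\mathcal D}:=\frac{\int g_v\,h_n(v)\,\psi(dv)}{\int h_n\,d\psi}.$$
Mixing over the end value is the approach of [10]. The set enters our bound only through
$$K:=\int w_n\,d\psi\Big/\int f_n\,d\psi .$$

**Theorem 11.** *Assume* (H$_q$)*, $N_0\le N<n$ and $K<\infty$. Then, at every point,*
$$p_{\mathcal D}\le(1+CK\theta_N)\,g_{\mathcal D}.$$
*When $d=1$, the ratio $K$ is bounded in the following cases.*

(i) *$\mathcal D=(a,\infty)$ and $t\ge0$. Here $K\le C$, uniformly in $t$.*

(ii) *$t>0$ and $\mathcal D\subset[a,\infty)$ are fixed, $n$ is large, and $|\mathcal D\cap[a,a+\epsilon]|\ge\epsilon^\beta$ for some $\beta$ and all small $\epsilon$.*

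*Proof.* Multiply (10) by $h_n(v)$, integrate against $\psi$, and use (9).

In both cases $\int f_n\,d\psi\ge cn^{-1/2}\psi([0,\sqrt n])$ by Lemma 1. In case (i) the density of $\psi$ is nonincreasing on $(0,\infty)$, so
$$\int w_n\,d\psi\le n^{-1/2}\psi([0,\sqrt n])\sum_{j\ge0}w(j).$$
In case (ii) we have $\psi([0,1])\ge cn^{1-\beta}$ and $\psi((\sqrt n,\infty))\le Ce^{-c\sqrt n}$. Hence $\int w_n\,d\psi\le2n^{-1/2}\psi([0,\sqrt n])$ for large $n$. $\square$

Case (i) covers the central, moderate and large deviation ranges together. It needs none of the conditions (E1), (E2), (C), (V) of Theorem 18 in [10].

## 5. Applications.

### 5.1. Exact simulation of the whole path.

We now remove both the approximation error and the restriction on $k$. Let $u(x)=x$, assume (H$_q$), and suppose that $\nu$ has a density $f\le B$. Let $\psi$ be either the measure of Section 4 or, for the event $U_{1,n}=na$, the Dirac mass at $0$. In the latter case $K\le C$.

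A *draw* is one sample from $\nu$ or from the fixed law
$$\nu^*(dy):=\frac{1+|y|^q}{1+E|\xi|^q}\,\nu(dy).$$
Under the Cramér condition, $\nu^*$ is obtained by rejection from a finite mixture of tilted laws. The algorithm also uses uniform variables and evaluates $f$ and the explicit functions of Section 2.2. It evaluates no convolution power.

Put $H(s):=A'N^{d+2}w_N(s)$, with $A'$ a large constant. A *trial* at $s$ draws $y_1$ from $\nu^*$ and $y_2,\dots,y_{N-1}$ from $\nu$, and sets $y_N:=s-y_1-\dots-y_{N-1}$. It is declared successful with probability
$$\frac{N(1+E|\xi|^q)\,f(y_N)}{(1+|y_1|^q)\,H(s)}\,\mathbf 1\{|y_1|=\max_j|y_j|\}.\tag{14}$$
Solving for the last summand is as in [13], and singling out the largest one is as in [3].

We also use the following result of Huber ([18], Theorem 1). Given $M>1$ and $\epsilon\in(0,1)$, there is an algorithm which turns independent coins of unknown bias $\pi\le(1-\epsilon)/M$ into one coin of bias $M\pi$. It uses at most $9.5M/\epsilon$ flips on average.

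**Algorithm.** After any abort, a new attempt starts at step 1.

1. Sample $v$ from the law proportional to $h_n\psi$, and set $s:=v$.
2. For $r=n-1,\dots,N$:
   - (a) abort with probability $1-\bar Q_r(s)/h_{r+1}(s)$;
   - (b) sample $y$ from $Q_r(s,y)\nu(dy)/\bar Q_r(s)$;
   - (c) abort with probability $1-h_r(s-y)/Q_r(s,y)$; otherwise record $\xi_{n-r}:=y$ and replace $s$ by $s-y$.
3. Abort with probability $1-f_N(s)/h_N(s)$, by applying Huber's algorithm to trials at $s$ with $M=H(s)/h_N(s)$.
4. Run new trials at $s$ until one succeeds. Append its $N$ values in uniformly random order.

Step 2 follows the principle of rejection with a recursive upper bound, used by Huber [17] for perfect matchings.

**Theorem 12.** *Let $N_0\le N<n$ and $K<\infty$. The output has exactly the conditional law of $\xi_1^n$. The expected total number of draws is at most*
$$n+CK\bigl(n\theta_N+\sqrt n+N^{d+3}/\theta_N\bigr).$$
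*For bounded $K$ this is $n+o(n)$ when $N=\lceil\log n\rceil$. If $q\ge4$, it is $n+O(n^{1/2+(d+3)/(q-2)})$ when $N=\lceil n^{1/(q-2)}\rceil$.*

*Proof. The trials.* We may assume $N_0\ge3$, so that ties between the $|y_j|$ have probability zero. On the event in (14) we have $|y_1|\ge|s|/N$, and hence
$$(1+|y_1|^q)^{-1}\le C\langle s/N\rangle^{-\rho}\le CN^{d+1/4}w_N(s).$$
So for large $A'$ the quantity (14) is at most $1$, and $H>h_N$.

A successful trial has sub-probability density
$$\frac N{H(s)}\prod_{j=1}^Nf(y_j)\,\mathbf 1\{|y_1|=\max_j|y_j|\}.$$
By symmetry its mass is $f_N(s)/H(s)$, and step 4 produces the law of $\xi_1^N$ given $S_N=s$. By (7) and Lemma 1 we have $f_N/h_N\le1-c\theta_N$. Step 3 is therefore possible with $\epsilon=c\theta_N$.

*Exactness.* One pass through step 2 has kernel $\nu(dy)\,h_r(s-y)/h_{r+1}(s)$. Given $v$, the paths that survive $i$ passes thus have sub-probability law
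$$\frac{h_{n-i}(v-S_i)}{h_n(v)}\,\nu^{\otimes i}.\tag{15}$$
After step 3 the law of $(v,\xi_1^k)$ is
$$\frac{f_N(v-S_k)}{\int h_n\,d\psi}\,\psi(dv)\,\nu^{\otimes k}.$$
This is the exact conditional law multiplied by $\int f_n\,d\psi/\int h_n\,d\psi$. Exactness follows. By (9), the mean number of attempts is
$$\int h_n\,d\psi\Big/\int f_n\,d\psi\le1+CK\theta_N.\tag{16}$$

*Cost.* The definitions of $T_r$ and $W_r$ give
$$|Q_r(s,y)-h_r(s)|\le Cr^{-1/2}w_r(s)(1+|y|^q).$$
Combining this bound with its integral in $y$, we get
$$Q_r(s,y)\le\bar Q_r(s)+Cr^{-1/2}w_{r+1}(s)(1+|y|^q).$$
Step 2(b) can therefore be done by rejection from a mixture of $\nu$ and $\nu^*$. Taking step 2(a) into account, the pass costs on average at most
$$1+Cr^{-1/2}w_{r+1}(s)/h_{r+1}(s)$$
draws.

Step 3 uses on average at most $CH(s)/(\theta_Nh_N(s))$ trials. Step 4 is reached with probability $f_N(s)/h_N(s)$ and then uses $H(s)/f_N(s)$ trials on average. Together these two steps cost at most $CN^{d+3}\theta_N^{-1}w_N(s)/h_N(s)$ draws.

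Integrate these bounds against (15) and use (11). An attempt started at $v$ costs on average at most
$$n+C\bigl(\sqrt n+N^{d+3}/\theta_N\bigr)\frac{w_n(v)}{h_n(v)}.$$
It remains to average over $v$ and, by Wald's identity, to multiply by the mean number of attempts (16). $\square$

### 5.2. Rare event probabilities.

Run a single attempt of the algorithm and set
$$\hat P_n:=\Phi(t)^ne^{-nt\cdot a}\Bigl(\int h_n\,d\psi\Bigr)\mathbf 1\{\text{no abort}\}.$$
By (13) and (16), $\hat P_n$ is unbiased for $P_n$ and never exceeds $(1+CK\theta_N)P_n$. Its relative variance is therefore at most $CK\theta_N$.

Estimators with vanishing relative error have also been obtained from Fourier representations [1]. The present one returns in addition, with probability at least $1-CK\theta_N$, an exact path conditioned on the rare event.

## Appendix

Write $\epsilon:=r^{-1/2}$. The rescaled functions $\bar F_r(z):=r^{d/2}F_r(z\sqrt r)$ form a bounded subset of the Schwartz space.

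### A.1. Proof of Lemma 1.

For $q\ge3$ the bound on $F_r-\mathfrak n_r$ is immediate from the definition. For $q=2$ it follows from
$$0\le r-\tau_r\le E\,\xi^2\min(r,\xi^2)\le r\theta_r .$$
In that case it remains to compare $f_r$ with $\mathfrak n_r$, and we put $\kappa(\omega):=-\omega^2/2$.

*Low frequencies.* For $|\zeta|\le c\sqrt r$ write
$$\hat\nu(\epsilon\zeta)^r=e^{-|\zeta|^2/2}e^Ve^R,\qquad V:=\sum_{l=3}^{q-1}\epsilon^{l-2}\kappa_l(\zeta),\qquad R:=r(\log\hat\nu-\kappa)(\epsilon\zeta).$$
If $c$ is small, both $|R|$ and $\sum_l\epsilon^{l-2}|\kappa_l(\zeta)|$ are at most $|\zeta|^2/8$. Moreover
$$|\partial^\alpha R|\le C\theta_r\langle\zeta\rangle^{q+1}\qquad(|\alpha|\le q).$$
For $q\ge3$ this is Taylor's formula. For $q=2$ it follows by integrating
$$|R''(\zeta)|\le C\,E\xi^2\min(1,\epsilon|\zeta\xi|)+C\epsilon^2\zeta^2\le C\theta_r\langle\zeta\rangle .$$

Apply Leibniz's rule to $e^V(e^R-1)$. When $q\ge3$, also apply Taylor's formula in $\epsilon$ to $e^V-\sum_{j\le q-3}\epsilon^je_j(1,\zeta)$. It follows that the derivatives of order at most $q$ of $\hat\nu(\epsilon\zeta)^r-\hat F_r(\epsilon\zeta)$ are bounded by
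$$C\theta_r\langle\zeta\rangle^Ce^{-|\zeta|^2/4}.$$
When $q=2$ the same holds with $\mathfrak n_r$ in place of $F_r$.

*High frequencies.* The sum $S_b$ has a density bounded by $B$, and it lies in the ball of radius $\sqrt{2bd}$ with probability at least $1/2$. The part of this ball where $1-\cos(\omega\cdot s-\vartheta)<\beta$ has volume $O(\sqrt\beta)$, uniformly in $\vartheta$ and in $|\omega|\ge c$. Taking $\beta$ small, we get
$$|\hat\nu(\omega)|^b\le1-\beta/4\qquad(|\omega|\ge c).$$
The derivatives of order at most $q$ of $\hat\nu(\epsilon\zeta)^r$ are bounded by $Cr^{q/2}|\hat\nu(\epsilon\zeta)|^{r-q}$. By (H$_q$), their integrals over $|\zeta|>c\sqrt r$ are exponentially small. So are those of the approximating transform.

Fourier inversion now gives
$$|f_r-F_r|(s)\le C\theta_rr^{-d/2}\langle s/\sqrt r\rangle^{-q},$$
and $q>\rho$. $\square$

### A.2. Proof of Lemma 2.

*The pointwise bound in* (2). Rescale $s$ and $y$ by $\sqrt r$. For $|y|\le1$, Taylor's formula for $\bar F_r(z-y)$ has a remainder bounded by $Cw(z)|y|^q$, or by $Cw(z)|y|^3$ when $q=2$.

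For $|y|>1$, Peetre's inequality gives
$$|\bar F_r(z-y)|\le Cw(z-y)\le Cw(z)|y|^\rho .$$
The Taylor terms present in $T_r$ are then bounded by $Cw(z)|y|^{q-1}$. Since $\rho<q$, and $\rho=3/2$ when $q=2$, the claim holds for large $A$.

*The mean bound in* (2) *for $q\ge3$.* Let $M$ be the Taylor polynomial of degree $q-1$ of $\hat\nu$, and put
$$\mathcal E(\epsilon,\tau,\zeta):=e^{-\tau|\zeta|^2/2}\sum_{j\le q-3}\epsilon^je_j(\tau,\zeta).$$
Take the expectation of the Taylor sum in $T_r$ and subtract $F_{r+1}$. Since $e_j(\tau/\epsilon^2,\epsilon\zeta)=\epsilon^je_j(\tau,\zeta)$, the Fourier transform of this difference at $\epsilon\zeta$ is
$$D(\epsilon,\zeta):=M(\epsilon\zeta)\,\mathcal E(\epsilon,1,\zeta)-\mathcal E(\epsilon,1+\epsilon^2,\zeta).$$
We can write $\mathcal E=\exp(\tau\epsilon^{-2}\kappa(\epsilon\zeta))+\epsilon^{q-2}\mathcal R$, with $\mathcal R$ entire. Hence
$$D=\bigl(M(\epsilon\zeta)-e^{\kappa(\epsilon\zeta)}\bigr)e^{\epsilon^{-2}\kappa(\epsilon\zeta)}+\epsilon^{q-2}\bigl[M(\epsilon\zeta)\mathcal R(\epsilon,1,\zeta)-\mathcal R(\epsilon,1+\epsilon^2,\zeta)\bigr].$$
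For fixed $\zeta$ the first term is $O(\epsilon^q)$. So is the second, because $M(\epsilon\zeta)=1+O(\epsilon^2)$. The derivatives of $D$ in $\epsilon$ of order less than $q$ therefore vanish at $\epsilon=0$.

The derivative of order $q$ is a sum of polynomials times Gaussians, bounded in the Schwartz space for $0\le\epsilon\le1$. By Taylor's formula, $\epsilon^{-q}D$ is bounded in that space. Fourier inversion gives (2) with $\delta_r=Cr^{-q/2}$, since the last term of $T_r$ has mean at most $ABr^{-q/2}w_r$.

*The mean bound in* (2) *for $q=2$.* The heat equation gives
$$|F_{r+1}-F_r-\tfrac12\sigma_r^2F_r''|\le Cr^{-2}w_r .$$
So (2) holds with $\delta_r=C(r^{-2}+E\chi(\xi/\sqrt r))$. Splitting the sum at $r=y^2$ shows that
$$\sum_{r\ge N}\chi(y/\sqrt r)\le Cy^2\min(1,|y|/\sqrt N).$$
Hence $\sum_{r\ge N}\delta_r\le C\theta_N$.

*The pointwise bound in* (3). After rescaling, we must show that
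$$w(z-y)-w(z)+y\cdot\nabla w(z)\le Aw(z)\langle z\rangle^{-1/2}(|y|^2+|y|^q).$$
If $|y|\le\langle z\rangle/2$, Taylor's formula bounds the left side by $Cw(z)\langle z\rangle^{-2}|y|^2$. If $|y|>\langle z\rangle/2$, we use $\rho+\frac12\le q$ to get
$$w(z-y)\le1\le w(z)\langle z\rangle^{-1/2}(2|y|)^q,\qquad|y\cdot\nabla w(z)|\le2\rho\,w(z)\langle z\rangle^{-2}|y|^2 .$$

*The mean bound in* (3). With $z=s/\sqrt r$,
$$\frac{w_r(s)}{w_{r+1}(s)}=\Bigl(1+\frac1r\Bigr)^{-1/4}\Bigl(1+\frac1{r\langle z\rangle^2}\Bigr)^{\rho/2}.$$
Since $E\xi=0$, it follows that
$$EW_r(s,\xi)\le\Bigl(1-\frac1{4r}+\frac C{r^2}+\frac Cr\langle z\rangle^{-1/2}\Bigr)w_{r+1}(s).$$
For $z$ outside a fixed ball, $C\langle z\rangle^{-1/2}\le1/16$. Inside this ball, $Cw_{r+1}\le L\mathfrak n_{r+1}$ for a suitable $L$. Thus, for all $s$,
$$EW_r(s,\xi)\le\Bigl(1-\frac3{16r}+\frac C{r^2}\Bigr)w_{r+1}(s)+\frac Lr\mathfrak n_{r+1}(s).$$
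By Lemma 1, replacing $\mathfrak n_{r+1}$ by $F_{r+1}$ costs $o(1/r)\,w_{r+1}$. This proves (3) for $r\ge N_0$. $\square$

### A.3. Proof of Lemma 4.

For some $b_0$, the sum $U_{1,b_0}$ has a density bounded by a constant $C$. Choose an integer $j\ge1$ such that $(1+1/j)t$ stays in a compact subset of $\Theta$. The integral of the $(1+1/j)$th power of the tilted density of $U_{1,b_0}$ is at most
$$C^{1/j}\,\Phi((1+1/j)t)^{b_0}\,\Phi(t)^{-b_0(1+1/j)},$$
which is bounded. By the Hausdorff–Young inequality, the Fourier transform of this density is bounded in $L^{j+1}$.

The matrices $\Sigma$ and $\Sigma^{-1}$ and all the moments are continuous in $t$. Hence (H$_q$) holds uniformly, with $b=b_0(j+1)$. $\square$

### A.4. Proof of Lemma 8.

Fix $\delta>0$ and a compact interval $J\subset(\log\Phi)'(\Theta)$ containing $[a-2\delta,a+2\delta]$ for large $n$. Let $\mathcal F_i:=\sigma(X_1^i)$. For $0\le i<k$ put
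$$r:=n-i-1,\qquad y_i:=u(X_{i+1})-m_i,$$
so that $m_{i+1}=m_i-y_i/r$. Define
$$\mathcal A_i:=\{|m_i-a|\le\delta\},\qquad\mathcal B_i:=\{|y_i|\le r^{1/4}\},\qquad\Omega:=\bigcap_{i<k}(\mathcal A_i\cap\mathcal B_i).$$

*Step 1: moments.* Under $P$ the summands are exchangeable, so $E_P[y_i\mid\mathcal F_i]=0$. By (1) and Lemma 1, any $j\le n/2$ of them have a density bounded by $C$ with respect to $(\Pi^a)^{\otimes j}$. Now
$$(n-i)(m_i-a)=\sum_{j>i}(u(X_j)-a)=-\sum_{j\le i}(u(X_j)-a).$$
Using the shorter of the two sums, we get for each integer $l\ge1$
$$E_P(m_i-a)^{2l}\le C_l\Bigl(\frac{\min(i,n-i)}{(n-i)^2}\Bigr)^l\le C_lr^{-l},\qquad E_Py_i^{2l}\le C_l.\tag{17}$$
This gives the two $L^2$ bounds of the lemma. By Markov's inequality $P(\mathcal A_i^c)+P(\mathcal B_i^c)\le Cr^{-4}$, and so $P(\Omega^c)\le CN^{-3}$.

*Step 2: the two kernels.* Work on $\mathcal A_i$, and write $m=m_i$ and $y=y_i$. Let $\mathsf p_i$ and $\mathsf g_i$ be the densities with respect to $\Pi^m$ of the exact kernel and of (12). Lemmas 1 and 4, applied to $\Pi^m$, give $\mathsf p_i\le C$.

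Let $\varphi_r$ be the density of $U_{1,r}$, and put $I(m):=mt(m)-\log\Phi(t(m))$. Apply Lemma 1 with $q=6$ at $s=0$, where the odd Edgeworth terms vanish. Uniformly for $m\in J$,
$$\varphi_r(rm)=\frac{e^{-rI(m)}}{\sigma(m)\sqrt{2\pi r}}\Bigl(1+\frac{\beta(m)}r+O(r^{-2})\Bigr),$$
with $\beta$ smooth. We also have
$$\mathsf p_i=e^{-I(m)-t(m)y}\,\frac{\varphi_r(rm-y)}{\varphi_{r+1}((r+1)m)},$$
together with
$$I'=t,\qquad I''=\sigma^{-2},\qquad(\log\sigma)'=\mu_3/(2\sigma^4).$$
Taylor's formula therefore gives, on $\mathcal B_i$,
$$\log\mathsf p_i=\Gamma_m(y)/r+O\bigl((1+|y|^3)r^{-2}\bigr).\tag{18}$$

For $i\ge1$, the kernel $\mathsf g_i$ is proportional to
$$\exp\Bigl(\frac1r\Bigl[\Gamma_m(y)-\frac{(m-a)y}{\sigma^2(m)}\Bigr]\Bigr).$$
The bracket is bounded above. Under $\Pi^m$ it is centered, with bounded variance. Hence the normalizing constant is $1+O(r^{-2})$, and $\mathsf g_i\le C$. On $\mathcal B_i$ we obtain
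$$\log\frac{\mathsf g_i}{\mathsf p_i}=D_i+O\bigl((1+|y_i|^3)r^{-2}\bigr),\qquad D_i:=\frac{(m_i-a)(m_{i+1}-m_i)}{\sigma^2(m_i)}.\tag{19}$$

*Step 3: the remainders.* Summed in absolute value, the remainders in (19) would be of order $1/N$, which is too large. We show that they are nearly centered. For $1\le i<k$ put
$$\ell_i:=\mathbf 1_{\mathcal A_i\cap\mathcal B_i}\log(\mathsf g_i/\mathsf p_i),\qquad R_i:=\ell_i-\mathbf 1_{\mathcal A_i}D_i .$$
For large $N$ we have $|\ell_i|\le1$. By (19) and the bound $\mathsf p_i\le C$,
$$E_P[R_i^2\mid\mathcal F_i]\le Cr^{-4}.$$
On $\mathcal A_i$ both kernels give mass $O(r^{-4})$ to $\mathcal B_i^c$. Therefore $E_P[e^{\ell_i}\mid\mathcal F_i]=1+O(r^{-4})$.

Since $D_i$ is conditionally centered and $|e^x-1-x|\le x^2$ for $|x|\le1$, it follows that
$$|E_P[R_i\mid\mathcal F_i]|\le E_P[\ell_i^2\mid\mathcal F_i]+Cr^{-4}\le C\bigl((m_i-a)^2r^{-2}+r^{-4}\bigr).$$
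Orthogonality of martingale differences and (17) now give
$$E_P\Bigl|\sum_iR_i\Bigr|\le C\Bigl(\sum_{r\ge N}r^{-4}\Bigr)^{1/2}+C\sum_{r\ge N}r^{-3}\le CN^{-3/2}.$$

*Step 4: the main term.* Write $\sigma:=\sigma(a)$. Replacing $\sigma(m_i)$ by $\sigma$ in $\mathbf 1_{\mathcal A_i}D_i$ changes it by a martingale difference whose second moment is at most
$$Cr^{-2}E_P(m_i-a)^4\le Cr^{-4}.$$
The total change is thus $O(N^{-3/2})$ in $L^1(P)$. Since $m_0=a$, the resulting sum telescopes on $\Omega$:
$$\frac1{\sigma^2}\sum_{i=0}^{k-1}(m_i-a)(m_{i+1}-m_i)=\frac{(m_k-a)^2}{2\sigma^2}-\frac1{2\sigma^2}\sum_{i=0}^{k-1}\frac{y_i^2}{r^2}.$$
The first term on the right equals $kZ_n^2/(2nN)$.

On $\mathcal A_i$, (18) and the bound $\mathsf p_i\le C$ give
$$E_P[y_i^2\mid\mathcal F_i]=\sigma^2+O(|m_i-a|+1/r),\qquad E_P[y_i^4\mid\mathcal F_i]\le C .$$
As in Step 3, it follows that $\sum_i\mathbf 1_{\mathcal A_i}(y_i^2-\sigma^2)/r^2$ is $O(N^{-3/2})$ in $L^1(P)$. Also
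$$\sum_{r=N}^{n-1}r^{-2}=\frac k{nN}+O(N^{-2}).$$
We have thus shown that, on $\Omega$ and up to $O(N^{-3/2})$ in $L^1(P)$,
$$\sum_{i=1}^{k-1}\log\frac{\mathsf p_i}{\mathsf g_i}=\frac k{2nN}(1-Z_n^2).$$

Finally, $X_1$ has law $\Pi^a$ under $\tilde G$, so the first step contributes $\log\mathsf p_0$. By (18) this equals $\Gamma_a(y_0)/n$ on $\Omega$, up to $O(n^{-2})$ in $L^1(P)$. $\square$
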